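\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\rb}{\sqrt\beta}
\newcommand{\no}[1]{\mathopen{:}\,#1\,\mathclose{:}}
\newcommand{\Exp}[1]{\exp\Big\{#1\Big\}}

\title{\large\bf Macdonald Polynomials from the First Current\\
of the Quantum $\cW_N$ Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Awata, Kubo, Odake and Shiraishi
that singular vectors of the quantum $\cW_N$ algebra project to the Macdonald
polynomials. The Macdonald equation is read off from the partial fraction
expansion of one matrix element, and no integral is evaluated.
\end{abstract}

\section{Introduction}

The Jack polynomials, which diagonalize the Calogero--Sutherland model, occur
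as singular vectors of the Virasoro and $\cW_N$ algebras \cite{MY,AMOS}.
Awata, Kubo, Odake and Shiraishi \cite{AKOS} found the $q$-analog.
They built singular vectors of the $q$-$\cW_N$ algebra from screening currents,
and showed that a projection to one boson gives the Macdonald polynomials of
arbitrary shape.

Their proof contracts the screening currents and identifies the resulting
multiple integral as in \cite{AOS}. This is an induction on rectangles, based
on the Cauchy identity, the orthogonality on the torus and the shift property
of Macdonald polynomials. A variant in their appendix uses the bosonized
Macdonald operator, a kernel identity and self-adjointness for the induction
step. The later accounts \cite{AKOS2,AY} also go through the integral.
Ohkubo \cite{O} identified the unprojected vectors by their eigenvalues,
within the theory of generalized Macdonald functions for the
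Ding--Iohara--Miki algebra.

Here we deduce the Macdonald equation directly from the highest weight
condition. This strategy is due to \cite{AMOS} for Jack polynomials and to
\cite{SKAO} for the $q$-Virasoro algebra, that is, for $N=2$ and rectangular
diagrams. These are the closest earlier works. Both bosonize the Hamiltonian
and then rewrite it through the generators of the algebra.
Our observation is that, for every $N$, neither step is needed.
The projection of the first current acting on a vector is, up to an explicit
factor, a rational function, and its residues are the terms of the Macdonald
operator.

Section 2 fixes the notation, and section 3 constructs the singular vectors.
The theorem and its dual are proved in section 4, and section 5 compares the
proof with the earlier ones. An appendix treats two points left implicit in
\cite{AKOS}: the choice of contour, and the non-vanishing of the constant of
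proportionality.

\section{The first current of the $q$-$\cW_N$ algebra}

We use the free field realization of \cite{AKOS}. Let $t=q^\beta$ and $p=q/t$,
where none of $q,t,p$ is a root of unity. The bosons $h^i_n$ and $Q^i_h$
($1\le i\le N$, $n\in\mathbb Z$) obey $\sum_i p^{in}h^i_n=0$ and
$\sum_iQ^i_h=0$. Their non-zero commutators are
$[h^i_0,Q^j_h]=\delta_{ij}-1/N$ and, for $n\ne0$,
\begin{equation}\label{boson}
[h^i_n,h^j_{-n}]=-\frac1n(1-q^n)(1-t^{-n})\,
\frac{1-p^{(\delta_{ij}N-1)n}}{1-p^{Nn}}\,p^{Nn\theta(i<j)},
\end{equation}
where $\theta(i<j)$ is $1$ for $i<j$ and $0$ otherwise.
Put $\alpha^a_n=h^a_n-h^{a+1}_n$ and $Q^a_\alpha=Q^a_h-Q^{a+1}_h$ for
$1\le a<N$.

Let $\gamma_n=(p^{Nn}-p^{(N-1)n})/(1-p^{Nn})$. The product of the last two
factors in \eqref{boson} equals $\gamma_n$ for $i<j$, $\gamma_n+1$ for $i=j$,
and $\gamma_n+1-p^{-n}$ for $i>j$. This gives the only two oscillator relations
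that we need:
\begin{align}
[h^i_n,\alpha^a_{-n}]&=-\frac1n(1-q^n)(1-t^{-n})
 (\delta_{i,a}-p^{-n}\delta_{i,a+1}),\label{ha}\\
[h^1_n,h^j_{-n}]&=-\frac1n(1-q^n)(1-t^{-n})(\gamma_n+\delta_{1,j}).\label{hh}
\end{align}

The Fock space $\cF_\alpha$ is generated by a vector $|\alpha\rangle$ with
$h^i_n|\alpha\rangle=0$ for $n>0$ and
$\alpha^a_0|\alpha\rangle=\alpha^a|\alpha\rangle$. The dual vector satisfies
$\langle\alpha|h^i_{-n}=0$ for $n>0$ and $\langle\alpha|\alpha\rangle=1$.
Normal ordering puts the $h^i_n$ with $n\ge0$ on the right.
The first current is
\[
W(\xi)=\sum_{m\in\mathbb Z}W_m\xi^{-m}=\sum_{i=1}^N\Lambda_i(\xi),\qquad
\Lambda_i(\xi)=\no{\Exp{\sum_{n\ne0}h^i_n\xi^{-n}}}\,
q^{\rb h^i_0}p^{\frac{N+1}2-i}.
\]
Let $u_i(\alpha)$ be the scalar by which $q^{\rb h^i_0}p^{\frac{N+1}2-i}$ acts
on $\cF_\alpha$. Then
\begin{equation}\label{vac}
\frac{u_a(\alpha)}{u_{a+1}(\alpha)}=p\,q^{\rb\alpha^a},\qquad
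W_m|\alpha\rangle=\delta_{m,0}\sum_{i=1}^Nu_i(\alpha)\,|\alpha\rangle
\quad(m\ge0).
\end{equation}

\section{Screening currents and singular vectors}

Write $T_{q,x}f(x)=f(qx)$, and set
\[
S^a(x)=\no{\Exp{\sum_{n\ne0}\frac{\alpha^a_n}{1-q^n}x^{-n}}}\,
e^{\rb Q^a_\alpha}x^{\rb\alpha^a_0},\qquad
B^a(x)=\no{\Lambda_{a+1}(x)S^a(x)}.
\]
The following is the first case of the screening property found in
\cite{AKOS,FF}. We include the standard computation.

\begin{proposition}\label{screen}
For all $m\in\mathbb Z$,
\[
x\,[W_m,S^a(x)]=(1-t^{-1})(T_{q,x}-1)\big(x^{m+1}B^a(x)\big).
\]
\end{proposition}

\begin{proof}
By \eqref{ha}, $\Lambda_i$ commutes with $S^a$ unless $i=a$ or $a+1$.
The products $\Lambda_a(\xi)S^a(x)$ and $S^a(x)\Lambda_a(\xi)$ equal the normal
ordered product times
\[
t\,\Exp{\sum_{n>0}\frac{1-t^{-n}}n\Big(\frac{qx}\xi\Big)^n}
\quad\text{and}\quad
\Exp{\sum_{n>0}\frac{1-t^n}n\Big(\frac\xi{qx}\Big)^n},
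\]
respectively. These are the two expansions of $(t\xi-qx)/(\xi-qx)$, and their
difference is $(t-1)\sum_{n\in\mathbb Z}(qx/\xi)^n$.
The same holds for $\Lambda_{a+1}$, with the pair $(t,qx)$ replaced by
$(t^{-1},x)$. Hence
\[
[W_m,S^a(x)]=(t-1)(qx)^m\no{\Lambda_a(qx)S^a(x)}+(t^{-1}-1)x^mB^a(x).
\]
Since $q^{-n}+\frac1{1-q^n}=\frac{q^{-n}}{1-q^n}$, comparing exponents gives
\begin{equation}\label{shift}
\no{\Lambda_a(qx)S^a(x)}=p\,B^a(qx).
\end{equation}
Finally, $(t-1)p=(1-t^{-1})q$.
\end{proof}

Fix integers $r_1\ge\dots\ge r_{N-1}\ge0$ and $s_1,\dots,s_{N-1}\ge0$.
With $r_0=r_N=0$, let
\[
\alpha^a_{r,s}=\rb(1+r_a-r_{a-1})-\frac{1+s_a}{\rb},\qquad
\widetilde\alpha^a_{r,s}=\rb(1-r_a+r_{a+1})-\frac{1+s_a}{\rb}.
\]
The singular vector of \cite{AKOS}, of weight $\alpha_{r,s}$, is
\begin{equation}\label{chi}
|\chi_{r,s}\rangle=\oint\prod_{a,j}dx^a_j\;
S^1(x^1_1)\cdots S^1(x^1_{r_1})\cdots
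S^{N-1}(x^{N-1}_1)\cdots S^{N-1}(x^{N-1}_{r_{N-1}})
|\widetilde\alpha_{r,s}\rangle.
\end{equation}
Apply $W_m$ and move it to the right. By Proposition \ref{screen}, each current
that it passes contributes a total $q$-difference in the variable of that
current. As in \cite{AKOS}, and explicitly in \cite{AY},
$\oint\prod dx/x$ stands for any linear operation on the coefficients of the
integrand that annihilates these total differences. A concrete one is given in
the appendix. Then \eqref{vac} gives
\begin{equation}\label{sing}
W_m|\chi_{r,s}\rangle=\delta_{m,0}\sum_{i=1}^Nu_i(\widetilde\alpha_{r,s})\,
|\chi_{r,s}\rangle\qquad(m\ge0).
\end{equation}
Since $W_m$ is homogeneous, \eqref{sing} holds for each homogeneous component
of $|\chi_{r,s}\rangle$, so we need not know its level in advance.

We shall not use the higher currents
$\sum_{j_1<\dots<j_k}\no{\Lambda_{j_1}(\xi)\cdots\Lambda_{j_k}(p^{1-k}\xi)}$,
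but they too commute with $S^a$ up to a total difference.
Indeed, the contraction of $\no{\Lambda_a(\xi)\Lambda_{a+1}(\xi/p)}$ with $S^a$
is $1$. So only the terms containing exactly one of $\Lambda_a$ and
$\Lambda_{a+1}$ contribute, and these pair off as in the proof above.

\section{Macdonald polynomials}

The Macdonald operator in the variables $z=(z_1,\dots,z_M)$ is
\[
H=\sum_{i=1}^MA_i\,T_{q,z_i},\qquad
A_i=\prod_{k\ne i}\frac{tz_i-z_k}{z_i-z_k}.
\]
From \cite[VI.3--4]{M} we take only the definition of the polynomials and their
stability. The operator $H$ is triangular on the monomial symmetric polynomials,
with diagonal entries $\varepsilon_\mu=\sum_{i=1}^Mt^{M-i}q^{\mu_i}$.
Call $(q,t)$ generic if these are pairwise distinct for each $M$.
Then every eigenspace is a line, and $P_\mu$ is its monic generator.
Setting $z_M=0$ gives $P_\mu$ in $M-1$ variables, which is read as $0$ if
$\mu_M>0$.

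The projection of \cite{AKOS} from $\cF_\alpha$ to symmetric polynomials is the
pairing with
\[
\langle z|=\langle\alpha|\Exp{-\sum_{n>0}\frac{h^1_n}{1-q^n}\sum_{i=1}^Mz_i^n}.
\]
The next statement is the main step. It does not refer to screening currents.

\begin{proposition}\label{key}
Let $\alpha$ be arbitrary and $u_i=u_i(\alpha)$. Suppose that
$|v\rangle\in\cF_\alpha$ satisfies $W_m|v\rangle=\delta_{m,0}\,w|v\rangle$ for
$m\ge0$. Then $F=\langle z|v\rangle$ satisfies
\begin{equation}\label{eigen}
t^{-M}\big(1+(t-1)H\big)F=\frac{w-u_2-\dots-u_N}{u_1}\,F.
\end{equation}
\end{proposition}

\begin{proof}
Put $f_j(y)=\langle z|\exp\{\sum_{n>0}h^j_ny^n\}|v\rangle$. This is a polynomial
in $y$, and
\[
f_j(0)=F,\qquad f_1(z_i)=T_{q,z_i}F,
\]
the latter because $1-\frac1{1-q^n}=-\frac{q^n}{1-q^n}$.
By \eqref{hh}, for $n>0$,
\begin{equation}\label{bra}
\langle z|h^j_{-n}=\frac{1-t^{-n}}n(\gamma_n+\delta_{1,j})
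\sum_{i=1}^Mz_i^n\;\langle z|.
\end{equation}
So the creation part of $\Lambda_j(\xi)$ acts on $\langle z|$ by a scalar.
The terms $\gamma_n$ contribute a power series $\phi(\xi)=1+O(\xi)$ that does
not depend on $j$. Dividing by it, we get
\begin{equation}\label{R}
\frac{\langle z|W(\xi)|v\rangle}{\phi(\xi)}
=u_1f_1(1/\xi)\prod_{i=1}^M\frac{1-z_i\xi/t}{1-z_i\xi}
+\sum_{j=2}^Nu_jf_j(1/\xi).
\end{equation}
The right side is the expansion at $\xi=0$ of a rational function $R(\xi)$.
By hypothesis the left side is $wF+O(\xi)$. Hence $R$ is regular at $0$, and
$R(0)=wF$. It is also regular at $\infty$, and elsewhere it has at most simple
poles at the points $1/z_i$. Its partial fraction expansion is therefore
\[
R(\xi)=\Big(u_1t^{-M}+\sum_{j=2}^Nu_j\Big)F
+u_1t^{-M}(t-1)\sum_{i=1}^M\frac{A_i\,T_{q,z_i}F}{1-z_i\xi}.
\]
Setting $\xi=0$ gives \eqref{eigen}.
\end{proof}

It remains to compute the eigenvalue.

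\begin{theorem}[\cite{AKOS}]
Let $(q,t)$ be generic, and let $\lambda=\sum_{a=1}^{N-1}(s_a^{r_a})$ be the
diagram made of $s_a$ columns of height $r_a$ for each $a$. There is a constant
$c$ such that, for all $M$,
\[
\langle\alpha_{r,s}|\Exp{-\sum_{n>0}\frac{h^1_n}{1-q^n}\sum_{i=1}^Mz_i^n}
|\chi_{r,s}\rangle=c\,P_\lambda(z_1,\dots,z_M).
\]
\end{theorem}

\begin{proof}
Both sides are compatible with setting variables to zero, so we may take
$M\ge r_1$. Let $\sigma_a=s_1+\dots+s_a$ and $u_i=u_i(\alpha_{r,s})$.
By \eqref{vac}, $u_{a+1}/u_a=q^{s_a}t^{r_{a-1}-r_a}$. Each current $S^a$
multiplies $u_a$ by $t$ and $u_{a+1}$ by $t^{-1}$. Thus, for $0\le a<N$,
\[
u_{a+1}=u_1q^{\sigma_a}t^{-r_a},\qquad
u_{a+1}(\widetilde\alpha_{r,s})=u_1q^{\sigma_a}t^{-r_{a+1}}.
\]
By \eqref{sing}, Proposition \ref{key} applies to
$F=\langle z|\chi_{r,s}\rangle$, and the eigenvalue in \eqref{eigen} is
\[
E=t^{-r_1}+\sum_{a=1}^{N-1}q^{\sigma_a}\big(t^{-r_{a+1}}-t^{-r_a}\big).
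\]
Now $\lambda_i=\sigma_a$ for $r_{a+1}<i\le r_a$, and $\lambda_i=0$ for $i>r_1$.
Telescoping on each of these ranges gives
\begin{equation}\label{E}
E=t^{-M}+\sum_{i=1}^Mq^{\lambda_i}\big(t^{1-i}-t^{-i}\big)
=t^{-M}\big(1+(t-1)\varepsilon_\lambda\big).
\end{equation}
Hence $HF=\varepsilon_\lambda F$, and $F$ is a multiple of $P_\lambda$.
\end{proof}

The dual statement of \cite{AKOS} follows by the symmetry noted in \cite{AKOS2}.
The substitution $(q,t,\rb)\mapsto(t^{-1},q^{-1},-1/\rb)$ preserves
\eqref{boson} and every $\Lambda_i$. Up to a scalar on each Fock space, it sends
$S^a(x)$ to $S^a_-(x/t)$, where
\[
S^a_-(x)=\no{\Exp{-\sum_{n\ne0}\frac{\alpha^a_n}{1-t^n}x^{-n}}}\,
e^{-Q^a_\alpha/\rb}x^{-\alpha^a_0/\rb}.
\]
With \eqref{shift}, it turns Proposition \ref{screen} into
\begin{equation}\label{minus}
x\,[W_m,S^a_-(x)]=(1-q^{-1})(T_{t,x}-1)
\big(x^{m+1}\no{\Lambda_a(x)S^a_-(x)}\big).
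\end{equation}
Define $|\chi^-_{r,s}\rangle$ by \eqref{chi}, with $S^a_-$ in place of $S^a$ and
$-1/\rb$ in place of $\rb$ in the weights. Proposition \ref{key} applies to it
with the original $H$ and $\langle z|$, and the eigenvalue in \eqref{eigen} is
$E$ evaluated at $(t^{-1},q^{-1})$. By \eqref{E},
\[
E=1-(1-q)(1-t^{-1})\sum_{(i,j)\in\lambda}q^{j-1}t^{1-i},
\]
so this evaluation transposes $\lambda$. Therefore
$\langle z|\chi^-_{r,s}\rangle$ is a multiple of
$P_{\lambda'}(z)=(-1)^{|\lambda|}P_{\lambda'}(-z)$.

\section{Conclusion and discussion}

Proposition \ref{screen} is needed in any approach, in order to know that
\eqref{chi} is singular. Beyond it, we have used one partial fraction expansion
and one telescoping sum. The Cauchy identity, orthogonality, self-adjointness,
the bosonized Macdonald operator and the induction on rectangles are not needed.
Nor does the proof of the theorem contract two screening currents.

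For $N=2$, the series $\phi^{-1}$ is, up to normalization and a rescaling of
$\xi$, the value on $\langle z|$ of the operator $\psi$ of \cite{SKAO}.
Larger $N$ costs nothing, because by \eqref{bra} the projection does not
distinguish the creation parts of $\Lambda_2,\dots,\Lambda_N$.

Proposition \ref{key} also shows, for generic $(q,t)$, that every singular
vector of every Fock space projects to a multiple of a Macdonald polynomial,
however it was constructed. The method does not compute $c$, which is not part
of the theorem of \cite{AKOS}. For the contour below, \cite{AOS} expresses it
through norms of Macdonald polynomials.

\section*{Appendix: Integration contour}

Here we show that an operation $\oint$ with the required property exists, and
that it gives $c\ne0$. We use the torus of \cite{AOS}, with the multivalued
factor removed as in \cite{AY}.

Let $|q|,|t|<1$, $(u)_\infty=\prod_{k\ge0}(1-q^ku)$ and
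$\vartheta(u)=(u)_\infty(q/u)_\infty$. By \eqref{ha}, the only non-trivial
contractions in \eqref{chi} are
\[
S^a(x)S^a(y):\;\;x^{2\beta}\,
\frac{(y/x)_\infty(py/x)_\infty}{(ty/x)_\infty(qy/x)_\infty},\qquad
S^a(x)S^{a+1}(y):\;\;x^{-\beta}\,\frac{(qy/x)_\infty}{(py/x)_\infty}.
\]
So the integrand of \eqref{chi}, with respect to $\prod dx^a_j/x^a_j$, is
\[
\Psi=\prod_{a=1}^{N-1}C(x^a)\,\Delta(x^a)\,\Pi(1/x^a,px^{a+1})
\prod_{j=1}^{r_a}(x^a_j)^{-s_a}S^a_{\rm cr}(x^a_j)\;|\alpha_{r,s}\rangle.
\]
Here $S^a_{\rm cr}$ is the exponential of the creation modes in $S^a$, the
family $x^N$ is empty, and
\begin{gather*}
\Pi(x,y)=\prod_{i,j}\frac{(tx_iy_j)_\infty}{(x_iy_j)_\infty},\qquad
\Delta(x)=\prod_{i\ne j}\frac{(x_i/x_j)_\infty}{(tx_i/x_j)_\infty},\\
C(x)=\prod_{i<j}\Big(\frac{x_i}{x_j}\Big)^\beta\,
\frac{\vartheta(tx_i/x_j)}{\vartheta(x_i/x_j)}.
\end{gather*}
Since $\vartheta(qu)=-\vartheta(u)/u$, the factor $C$ is invariant under every
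$q$-shift. Define $\oint$ by dividing by $\prod_aC(x^a)$ and integrating over
$|x^a_j|=\rho^a$, where $0<\rho<|t|$. If $\beta$ is a positive integer, then $C$
is constant, and this is the ordinary contour integral up to normalization.

\begin{proposition}
This operation annihilates the total differences leading to \eqref{sing}.
For generic real $0<q,t<1$, it gives $c\ne0$.
\end{proposition}

\begin{proof}
Let $x=x^a_j$, and let $\Psi'$ be the integrand with $S^a(x)$ replaced by
$B^a(x)$. We must show that $(T_{q,x}-1)(x^m\Psi')$ integrates to zero.
By the contractions in Proposition \ref{screen}, $\Psi'$ is obtained from $\Psi$
by applying the creation part of $\Lambda_{a+1}(x)$ and multiplying by a
constant times
\begin{equation}\label{extra}
\prod_{k\ne j}\frac{x-tx^a_k}{x-x^a_k}\;
\prod_k\frac{tx-qx^{a+1}_k}{x-qx^{a+1}_k}.
\end{equation}
The first product combines with the factors of $\Delta(x^a)$ that contain $x$
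to give
\[
\prod_{k\ne j}\frac{(x/x^a_k)_\infty\,(qx^a_k/x)_\infty}
{(tx/x^a_k)_\infty\,(qtx^a_k/x)_\infty}.
\]
This is holomorphic on $|q|\rho^a\le|x|\le\rho^a$. So are the other factors of
$\Psi'/\prod_bC(x^b)$, because $\rho<|t|$. Cauchy's theorem gives the first
claim.

For the second, use induction on $N$. By \eqref{bra}, $\langle z|$ sends
$S^1_{\rm cr}(x)$ to $\Pi(z,px)$ and the other $S^a_{\rm cr}$ to $1$.
Writing $x$ for the family $x^1$, we obtain
\[
\langle z|\chi_{r,s}\rangle=\int\prod_{j=1}^{r_1}\frac{dx_j}{x_j}\,
\Pi(z,px)\,\Delta(x)\,G(1/x),\qquad
G(y)=(y_1\cdots y_{r_1})^{s_1}F_1(y).
\]
Here $F_1$ is the same matrix element for the data $(r_a,s_a)_{a\ge2}$, taken in
$r_1$ variables, and $F_1=1$ if $N=2$. Since $r_2\le r_1$, the theorem and the
induction hypothesis show that $G$ is a non-zero symmetric polynomial.

Suppose that $c=0$, so that the integral vanishes for all $M$. In $\Pi(z,px)$,
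the coefficient of a product of power sums of $z$ is a non-zero multiple of the
same product in $x$. Hence $\int f(x)\Delta(x)G(1/x)\prod dx_j/x_j=0$ for every
symmetric polynomial $f$. This integral can be taken over $|x_j|=1$, where
$\Delta>0$ almost everywhere. Let $f$ be $G$ with its coefficients conjugated.
The integrand is then $\Delta\,|G(1/x)|^2$, a contradiction.
\end{proof}

As the coefficient of $z^\lambda$ in the integral, $c$ is analytic on
$0<|q|,|t|<1$. It is therefore non-zero outside a proper analytic subset.

For $|\chi^-_{r,s}\rangle$, interchange $q$ and $t$ in $C$, $\Delta$ and $\Pi$,
and replace $px^{a+1}$ by $x^{a+1}$. By \eqref{minus}, the factor \eqref{extra}
becomes $\prod_{k\ne j}\frac{x-qx^a_k}{x-x^a_k}
\prod_k\frac{qx-tx^{a-1}_k}{x-tx^{a-1}_k}$, with $x^0$ empty, and the annulus
becomes $|t|\rho^a\le|x|\le\rho^a$. In the second part, $\Pi(z,px)$ becomes
$\prod_{i,j}(1-z_ix_j)$, and $G\ne0$ by the case just proved, with $(t,q)$
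generic as well. The rest of the proof is unchanged.

\begin{thebibliography}{99}

\bibitem{AKOS} H.~Awata, H.~Kubo, S.~Odake and J.~Shiraishi,
{\it Quantum $\cW_N$ algebras and Macdonald polynomials},
Commun. Math. Phys. {\bf 179} (1996) 401--416, q-alg/9508011.

\bibitem{AKOS2} H.~Awata, H.~Kubo, S.~Odake and J.~Shiraishi,
{\it Quantum deformation of the $W_N$ algebra}, q-alg/9612001.

\bibitem{AMOS} H.~Awata, Y.~Matsuo, S.~Odake and J.~Shiraishi,
{\it Excited states of Calogero--Sutherland model and singular vectors of the
$W_N$ algebra}, Nucl. Phys. {\bf B449} (1995) 347--374, hep-th/9503043.

\bibitem{AOS} H.~Awata, S.~Odake and J.~Shiraishi,
{\it Integral representations of the Macdonald symmetric functions},
Commun. Math. Phys. {\bf 179} (1996) 647--666, q-alg/9506006.

\bibitem{AY} H.~Awata and Y.~Yamada,
{\it Five-dimensional AGT relation and the deformed $\beta$-ensemble},
Prog. Theor. Phys. {\bf 124} (2010) 227--262, arXiv:1004.5122.

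\bibitem{FF} B.~Feigin and E.~Frenkel,
{\it Quantum $\cW$-algebras and elliptic algebras},
Commun. Math. Phys. {\bf 178} (1996) 653--678, q-alg/9508009.

\bibitem{M} I.~G.~Macdonald,
{\it Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{MY} K.~Mimachi and Y.~Yamada,
{\it Singular vectors of the Virasoro algebra in terms of Jack symmetric
polynomials}, Commun. Math. Phys. {\bf 174} (1995) 447--455.

\bibitem{O} Y.~Ohkubo,
{\it Kac determinant and singular vector of the level $N$ representation of
Ding--Iohara--Miki algebra}, arXiv:1706.02243.

\bibitem{SKAO} J.~Shiraishi, H.~Kubo, H.~Awata and S.~Odake,
{\it A quantum deformation of the Virasoro algebra and the Macdonald symmetric
functions}, Lett. Math. Phys. {\bf 38} (1996) 33--51, q-alg/9507034.

\end{thebibliography}
\end{document}
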